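\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\uu}{\mathrm{u}}
\DeclareMathOperator{\diag}{diag}

\title[A Short Proof of Continuous Kadison Transitivity]
{A Short Proof of the Continuous Kadison Transitivity Theorem}
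\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Spiegel, Moreno, Qi, Hermele, Beaudry, and Pflaum that the element furnished by Kadison transitivity can be chosen as a continuous function of the prescribed vectors. The general and self-adjoint versions are obtained together from Kaplansky density, one partition of unity, and a geometric series. The unitary version is the Cayley transform of the self-adjoint one. We use neither a selection theorem nor the classical transitivity theorem. We also show that the unitaries, originally chosen only locally, can be chosen globally whenever the representation is infinite dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to show that Kadison's transitivity theorem is hardly more difficult to prove in continuous families than at a single point. The classical theorem \cite{Kadison} says that a $C^*$-algebra acting irreducibly on a Hilbert space can send any finite list of linearly independent vectors to any other list of the same length. A version for unitaries is due to Glimm and Kadison \cite{GlimmKadison}. Motivated by parametrized quantum systems, Spiegel, Moreno, Qi, Hermele, Beaudry, and Pflaum established the following refinement \cite[Thms.~3.5 \& 3.11]{SMQHBP}, which they applied to the construction of fiber bundles over pure state spaces.

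\begin{thm*}[Continuous Kadison Transitivity]
Fix a nonzero irreducible representation $(\cH,\pi)$ of a $C^*$-algebra $\fA$ and an integer $n\geq 1$. Denote by $X\subset\cH^n\times\cH^n$ the subspace of pairs $(\x,\y)$ in which $x_1,\ldots,x_n$ are linearly independent. Let $X_\sa$, respectively $X_\uu$, consist of those $(\x,\y)\in X$ for which some bounded self-adjoint, respectively unitary, operator on $\cH$ sends each $x_j$ to $y_j$. Then the equations
\[
\pi(A(\x,\y))x_j=y_j,\qquad j=1,\ldots,n,
\]
are solved by
\begin{enumerate}[{\rm (i)}]
\item a norm-continuous map $A:X\to\fA$;
\item a norm-continuous map $A:X_\sa\to\fA_\sa$;
\item a norm-continuous map $A:O\to\Un(\fA)$ on a neighborhood $O\subset X_\uu$ of any given point of $X_\uu$, provided $\fA$ is unital.
\end{enumerate}
\end{thm*}

The proof in \cite{SMQHBP} starts from the classical theorem and upgrades it to a version with norm bounds. These bounds are used to check that the solution sets vary lower semicontinuously, so that Michael's selection theorem \cite{Michael} gives (i) and (ii). Most of the effort goes into (iii), which takes three further lemmas, a second lower semicontinuity argument and application of Michael's theorem, and two inductions on $n$. The later treatments we know of also rest on Michael's theorem. They are Spiegel's thesis \cite{SpiegelThesis} and the sharpened unitary statement for a single vector due to Spiegel and Pflaum \cite[Thm.~3.4]{SpiegelPflaum}.

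Our proof uses none of these intermediate results. Beyond elementary $C^*$-algebra theory, it needs only Kaplansky's density theorem and partitions of unity on metric spaces, which are recalled in \S\ref{sec:prelim}. It comes down to two formulas. In \S\ref{sec:sa} we construct, for normalized data, a bounded continuous map $B$ that solves the equations up to an error of at most $\frac12$. If $F$ denotes the map that replaces $\y$ by twice this error, then
\[
\sum_{k=0}^\infty 2^{-k}\,B\circ F^k
\]
is an exact continuous solution. This gives (i) and (ii) at once. In \S\ref{sec:unitary} we deduce (iii) from the observation that, for a self-adjoint operator $K$,
\[
K(x+y)=i(x-y)\quad\Longleftrightarrow\quad (iI+K)^{-1}(iI-K)\,x=y .
\]
Because the resulting neighborhoods are large and explicit, a few more lines give a strengthening of (iii) which we have not found in the literature.

\begin{cor*}
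If $\fA$ is unital and $\cH$ is infinite dimensional, then one may take $O=X_\uu$ in {\rm (iii)}.
\end{cor*}

We prove this in \S\ref{sec:global}, where we also show by an example that the hypothesis on the dimension cannot be dropped.

The individual devices all have precedents. Correcting Kaplansky approximations successively is how the classical theorem is proved; see \cite{Kadison} and \cite[\S5.4]{KadisonRingrose}. Averaging approximate solutions with a partition of unity and passing to a uniform limit is the mechanism behind the theorems of Bartle--Graves \cite{BartleGraves} and Michael \cite{Michael}, and rescaling the error at each step is familiar from the open mapping theorem. In finite dimensions, the Cayley transform is used to construct local sections over Stiefel manifolds in \cite{MPT}, and $\Un(n)$ is covered by $n+1$ rotated Cayley domains in \cite[\S4.1]{GMP}. The transform also occurs in \cite[\S3.2]{SMQHBP}, but as a chart for computing homotopy groups. What we add is the combination of these devices, and in particular the reduction of (iii) to (ii) by a change of variables.

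\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $\fA$, $(\cH,\pi)$, and $n$ are as in the theorem above. Inner products are linear in the second variable. We write $\fB(\cH)$ for the bounded operators on $\cH$, $\fA_\sa$ for the real Banach space of self-adjoint elements of $\fA$, and $I$ for any identity element. If $\fA$ is unital, then $\Un(\fA)$ is its unitary group. In that case $\pi(I)=I$, because $\pi$ is nonzero and irreducible.

We regard a tuple $\x\in\cH^n$ as the operator $\C^n\to\cH$ sending the $j$th basis vector to $x_j$, and $\|\x\|$ always means the operator norm. This norm induces the usual topology of $\cH^n$, since $\max_j\|x_j\|\leq\|\x\|\leq\sum_j\|x_j\|$. The equations $Tx_j=y_j$ now read $T\x=\y$, and $\x^*\y$ is the $n\times n$ matrix with entries $\langle x_j,y_k\rangle$. The components of $\x$ are linearly independent exactly when $\x$ is injective, or equivalently when $\x^*\x$ is invertible.

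\subsection{Density and partitions of unity}

We quote two textbook facts.

\begin{thm}[{\cite[Thms.~41.4 \& 41.7]{Munkres}}]\label{thm:partition}
For every open cover $(O_j)_{j\in J}$ of a metric space there are continuous functions $\rho_j\geq0$ with $\sum_j\rho_j=1$ whose supports form a locally finite family and satisfy $\operatorname{supp}\rho_j\subset O_j$.
\end{thm}

\begin{thm}[{Kaplansky, \cite[Thm.~4.3.3]{Murphy}}]\label{thm:Kaplansky}
If $\fC$ is a strongly dense $C^*$-subalgebra of $\fB(\cH)$, then the closed unit balls of $\fC$ and $\fC_\sa$ are strongly dense in those of $\fB(\cH)$ and $\fB(\cH)_\sa$, respectively.
\end{thm}

As $\pi$ need not be faithful, we rephrase the second fact in terms of $\fA$.

\begin{cor}\label{cor:Kaplansky}
Let $r,\varepsilon>0$, let $\x\in\cH^n$, and let $T\in\fB(\cH)$ with $\|T\|\leq r$. Then there is $C\in\fA$, self-adjoint if $T$ is, such that $\|C\|\leq r$ and $\|T\x-\pi(C)\x\|<\varepsilon$.
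\end{cor}

\begin{proof}
The $C^*$-algebra $\pi(\fA)$ is strongly dense in $\fB(\cH)$ by irreducibility and the bicommutant theorem. Theorem \ref{thm:Kaplansky} gives $S\in\pi(\fA)$, self-adjoint if $T$ is, with $\|S\|\leq r$ and $\|T\x-S\x\|<\varepsilon$. After shrinking $S$ slightly we have $\|S\|<r$. Since $\fA/\ker\pi\to\pi(\fA)$ is isometric, $S$ has a preimage $C$ of norm less than $r$. In the self-adjoint case, replace $C$ by $(C+C^*)/2$.
\end{proof}

\section{Proof of the continuous transitivity theorem}\label{sec:proof}

Parts (i) and (ii) of the theorem are contained in Theorem \ref{thm:sa} below, and part (iii) is contained in Theorem \ref{thm:unitary}.

\subsection{The general and self-adjoint cases}\label{sec:sa}

If $\y=T\x$ with $T$ self-adjoint, then the matrix $\x^*\y=\x^*T\x$ is self-adjoint. Hence $X_\sa$ is a subset of
\[
Y_\sa=\{(\x,\y)\in X:\ \x^*\y=\y^*\x\},
\]
and it suffices to work on $Y_\sa$.

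\begin{thm}\label{thm:sa}
Let $(Z,E)$ be either $(X,\fA)$ or $(Y_\sa,\fA_\sa)$. Then there is a continuous map $A:Z\to E$ with $\pi(A(\x,\y))\x=\y$ for all $(\x,\y)\in Z$.
\end{thm}

\begin{proof}
We first solve the problem on the metric space
\[
D=\{(\x,\y)\in Z:\ \x^*\x=I,\ \|\y\|\leq1\}.
\]
For $(\x,\y)\in D$, the map $\x$ is an isometry and $\x\x^*$ is the projection onto its range. Therefore
\begin{equation}\label{eq:T}
T=\y\x^*+\x\y^*(I-\x\x^*)
\end{equation}
satisfies $T\x=\y$ and $\|T\|\leq2$. Moreover $T-T^*=\x(\x^*\y-\y^*\x)\x^*$, which vanishes when $Z=Y_\sa$. So by Corollary \ref{cor:Kaplansky} the open sets
\[
O_C=\big\{(\x,\y)\in D:\ \|\y-\pi(C)\x\|<\tfrac12\big\},\qquad C\in E,\ \|C\|\leq2,
\]
cover $D$. Take functions $\rho_C$ for this cover as in Theorem \ref{thm:partition}, and put $B=\sum_C\rho_C\,C$. The sum is locally finite, so $B:D\to E$ is continuous. By the triangle inequality,
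\begin{equation}\label{eq:B}
\|B(\x,\y)\|\leq2\qquad\text{and}\qquad\|\y-\pi(B(\x,\y))\x\|\leq\tfrac12
\end{equation}
for all $(\x,\y)\in D$.

Doubling the error defines a continuous map
\[
F:D\to D,\qquad F(\x,\y)=\big(\x,\ 2\y-2\pi(B(\x,\y))\x\big).
\]
Its values do lie in $D$: the norm condition is \eqref{eq:B}, and when $Z=Y_\sa$ both $\x^*\y$ and $\x^*\pi(B(\x,\y))\x$ are self-adjoint. Let $F^k$ be the $k$th iterate of $F$. Since $B$ is bounded and $E$ is complete, the series
\[
A_0=\sum_{k=0}^\infty2^{-k}\,B\circ F^k
\]
converges uniformly to a continuous map $A_0:D\to E$. Write $F^k(\x,\y)=(\x,\y_k)$. Then $\|\y_k\|\leq1$ and $\pi(B(\x,\y_k))\x=\y_k-\frac12\y_{k+1}$, whence
\[
\pi(A_0(\x,\y))\x=\sum_{k=0}^\infty\big(2^{-k}\y_k-2^{-k-1}\y_{k+1}\big)=\y_0=\y .
\]

Now let $(\x,\y)\in Z$ be arbitrary. The positive invertible matrix $g=(\x^*\x)^{-1/2}$ and the number $c=1+\|\y g\|$ depend continuously on $(\x,\y)$. The pair $(\x g,c^{-1}\y g)$ lies in $D$, because $g\x^*\x g=I$ and because $g\x^*\y g$ is self-adjoint whenever $\x^*\y$ is. Thus
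\[
A(\x,\y)=c\,A_0(\x g,c^{-1}\y g)
\]
defines a continuous map $Z\to E$ with $\pi(A(\x,\y))\x g=\y g$. Cancelling $g$ finishes the proof.
\end{proof}

\begin{rem}
Formula \eqref{eq:T} is the standard Hermitian solution of a linear matrix equation \cite{KhatriMitra}. It plays the role that \cite[Lem.~5.4.2]{KadisonRingrose} plays in the proof of the classical theorem.
\end{rem}

\subsection{The unitary case}\label{sec:unitary}

For the rest of the paper, $\fA$ is unital. Note that $\x^*\x=\y^*\y$ for every $(\x,\y)\in X_\uu$, since unitaries preserve inner products. We begin with the pairs in
\[
Y_\uu=\{(\x,\y)\in\cH^n\times\cH^n:\ \x^*\x=\y^*\y\text{ and }\x+\y\text{ is injective}\}.
\]

\begin{lem}\label{lem:Cayley}
There is a continuous map $V:Y_\uu\to\Un(\fA)$ with $\pi(V(\x,\y))\x=\y$ for all $(\x,\y)\in Y_\uu$.
\end{lem}

\begin{proof}
For $(\x,\y)\in Y_\uu$, the matrix
\[
(\x+\y)^*\,i(\x-\y)=i(\y^*\x-\x^*\y)
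\]
is self-adjoint, so $(\x+\y,\,i(\x-\y))\in Y_\sa$. With $A:Y_\sa\to\fA_\sa$ from Theorem \ref{thm:sa}, set
\[
K=A\big(\x+\y,\,i(\x-\y)\big)\qquad\text{and}\qquad V(\x,\y)=(iI+K)^{-1}(iI-K).
\]
As $K$ is self-adjoint, $iI+K$ is invertible and $V(\x,\y)$ is unitary. The map $V$ is continuous because $A$ and inversion are. Finally, the equation $\pi(K)(\x+\y)=i(\x-\y)$ rearranges to $\pi(iI+K)\y=\pi(iI-K)\x$, which says that $\y=\pi(V(\x,\y))\x$.
\end{proof}

A scalar rotation of $\x$ moves any point of $X_\uu$ into $Y_\uu$.

\begin{thm}\label{thm:unitary}
For $\lambda\in\C$ with $|\lambda|=1$, consider the open subset
\[
O_\lambda=\{(\x,\y)\in X_\uu:\ \det(\lambda\,\x^*\x+\x^*\y)\neq0\}
\]
of $X_\uu$. The sets belonging to any $n+1$ distinct values of $\lambda$ cover $X_\uu$, and for each $\lambda$ there is a continuous map $U_\lambda:O_\lambda\to\Un(\fA)$ with $\pi(U_\lambda(\x,\y))\x=\y$.
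\end{thm}

\begin{proof}
For fixed $(\x,\y)\in X_\uu$, the determinant is a polynomial of degree $n$ in $\lambda$, with leading coefficient $\det(\x^*\x)\neq0$. It has at most $n$ roots, which proves the covering statement. If $(\x,\y)\in O_\lambda$, then $\x^*(\lambda\x+\y)$ is invertible, so $\lambda\x+\y$ is injective and $(\lambda\x,\y)\in Y_\uu$. Take $U_\lambda(\x,\y)=\lambda V(\lambda\x,\y)$.
\end{proof}

This completes the proof of all three parts of the continuous Kadison transitivity theorem.

\begin{rem}
For $n=1$, Lemma \ref{lem:Cayley} applies to all pairs of unit vectors $(x,y)$ with $y\neq-x$. These include the pairs with $\langle x,y\rangle>0$, which are the ones needed for \cite[Cor.~3.12]{SMQHBP} and hence for the bundle constructions based on it. On the latter pairs, Spiegel and Pflaum \cite[Thm.~3.4]{SpiegelPflaum} choose unitaries whose distance from $I$ is exactly $\|x-y\|$. This extra property is not part of the theorem above, and we do not claim it for $V$.
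\end{rem}

\section{Global families of unitaries}\label{sec:global}

\subsection{Infinite dimensional representations}

In infinite dimensions there is room to pass from $\x$ to $\y$ in three steps, each of which lies in $Y_\uu$. The shifts used for this purpose are borrowed from the usual proofs that infinite Stiefel manifolds are contractible.

\begin{cor}\label{cor:global}
If $\cH$ is infinite dimensional, then there is a continuous map $U:X_\uu\to\Un(\fA)$ with $\pi(U(\x,\y))\x=\y$ for all $(\x,\y)\in X_\uu$.
\end{cor}

\begin{proof}
Identify $\cH$ with $\bigoplus_{k\geq1}\cH$ as a Hilbert space. Let $R$ and $S$ be the isometries that move the $k$th summand to positions $2k$ and $2k+1$, respectively. They need not belong to $\pi(\fA)$. The operators $I+R$ and $I+S$ are injective, since they leave the first nonzero component of a vector unchanged.

Let $(\x,\y)\in X_\uu$. The tuples $\x$, $R\x$, $S\y$, and $\y$ have the same Gram matrix, so all are injective. Hence $\x+R\x$ and $S\y+\y$ are injective. So is $R\x+S\y$, because $R$ and $S$ have orthogonal ranges. Lemma \ref{lem:Cayley} therefore applies to each consecutive pair, and
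\[
U(\x,\y)=V(S\y,\y)\,V(R\x,S\y)\,V(\x,R\x)
\]
has the required properties.
\end{proof}

\subsection{A finite dimensional example}

A classical topological obstruction shows that (iii) cannot be made global for all representations.

\begin{ex}
Let $\fA=M_3(\C)$ act on $\C^3$, and let $n=1$. Suppose that $U$ is a continuous unitary solution on all of $X_\uu$, and let $e_1$ be the first basis vector. Then
\[
S^5\times\Un(2)\to\Un(3),\qquad(y,W)\mapsto U(e_1,y)\diag(1,W)
\]
is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. As $\Un(2)$ is homeomorphic to $S^1\times S^3$, the fourth homotopy group of the left side is $\pi_4(S^3)\cong\Z/2$. This contradicts $\pi_4(\Un(3))=0$, which holds by Bott periodicity \cite{Bott}.
\end{ex}

\end{document}
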